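\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bT}{\mathbf T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\toP}{\overset{\mathbb P}{\longrightarrow}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

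\title{On the height, width and root degree\\ of exponentially height-biased random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample a plane tree with $n$ vertices with probability proportional to $e^{-\mu h}$, where $h$ is its height and $\mu=\mu_n$ is real. Addario-Berry, Corsini, Maitra and \"Unel determined the height for positive sequences $\mu$, conjectured laws of large numbers for the width and the root degree, and left open the case $-\mu\gg1/\sqrt n$. We settle all three questions and find the fluctuations in each.

For all $1/\sqrt n\ll\mu\ll n$, the width is asymptotic to $(4\mu n^2/\pi^2)^{1/3}$, with Gaussian fluctuations of order $\sqrt n$ around an explicit function of the height. For $\mu$ of order $n$, the conjectured law of large numbers fails at certain thresholds, and we identify the limit. The root degree is asymptotic to $2\mu$ for all $1\ll\mu\ll n$. Its known central limit theorem extends from $\mu\ll n^{1/4}$ to $\mu\ll n^{2/5}$, and in general no further.

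For all $-\mu\gg1/\sqrt n$, the height is close in total variation to a shifted binomial variable, and we obtain the asymptotic distribution function of the width. When also $\mu\to0$, the width is asymptotic to $\log(n\mu^2)/|\mu|$ and has Gumbel fluctuations.
\end{abstract}

\tableofcontents

\section{Introduction}

The height and the width of a uniformly random plane tree with $n$ vertices are both of order $\sqrt n$, and neither is concentrated. A simple way to leave this well-understood setting is to weight each tree by an exponential of its height. Durhuus and \"Unel \cite{DU} studied the resulting model for a fixed bias, and found its partition function and local limit. Addario-Berry, Corsini, Maitra and \"Unel \cite{ACMU} then allowed the bias to depend on $n$. For positive bias they obtained a detailed description of the height, together with partial results and two conjectures on the width and the root degree.

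We resolve both conjectures and extend the description of the height and the width to negative bias. Together with \cite{ACMU}, this gives the asymptotic law of these two statistics in every regime of the bias. We first recall the model.

\paragraph{Conventions for trees.} Trees are rooted and plane, and $\mathfrak t_n$ is the set of trees with $n$ vertices. We write $N=n-1$ for their number of edges, and recall that $|\mathfrak t_n|$ is a Catalan number, of order $4^nn^{-3/2}$. The number of vertices of $T$ at distance $k$ from the root $\varnothing$ is $\cZ_k(T)$. The height is $h(T)=\max\{k:\cZ_k(T)>0\}$, the width is $w(T)=\max_k\cZ_k(T)$, and the root degree is $\deg_T(\varnothing)=\cZ_1(T)$. The subtree formed by generations $0,\dots,r$ is $T|_r$.

\paragraph{Model definition.} The \emph{$\mu$-height-biased tree of size $n$} is the random element $\bT_n$ of $\mathfrak t_n$ with
\[
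\pr(\bT_n=T)=\frac{e^{-\mu h(T)}}{Z_n},\qquad Z_n=\sum_{T\in\mathfrak t_n}e^{-\mu h(T)}.
\]
Here $\mu=\mu_n$ is any real sequence. As in \cite{ACMU}, the regime is \emph{Brownian} if $\mu=O(1/\sqrt n)$, \emph{intermediate} if $1/\sqrt n\ll\mu\ll n$, and \emph{extreme} if $\mu=\Omega(n)$. We call $-\mu\gg1/\sqrt n$ the \emph{stretched} regime. Every real sequence has a subsequence in one of these four regimes. The Brownian regime is treated in \cite[Theorems 1.1 and 1.3]{ACMU}, and we study the other three.

\paragraph{Notation.} For $y_n>0$, the relations $x_n\ll y_n$, $x_n\gg y_n$ and $x_n\sim y_n$ mean that $x_n/y_n$ tends to $0$, $+\infty$ and $1$. We write $x_n=\Omega(y_n)$ if $\liminf x_n/y_n>0$, and $x_n\asymp y_n$ if also $x_n=O(y_n)$. The symbols $O_\pr$ and $o_\pr$ have their usual meaning, and $\dtv$ is the total variation distance. The letters $c,C$ stand for positive absolute constants that may change from line to line.

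\subsection{Global properties under a positive bias}

Put $t_n=(2\pi^2n/\mu)^{1/3}$. In the intermediate regime $h(\bT_n)/t_n\to1$ in probability \cite[Theorem 1.4]{ACMU}. Theorem 1.9 of \cite{ACMU} states that the width is of order $n\wedge(\mu n^2)^{1/3}$, provided that $\mu\gg(\log n)^{3/2}/\sqrt n$. Conjecture 1.10 there predicts that the ratio converges to a constant whenever $\mu\gg1/\sqrt n$. Our first result proves this in the whole intermediate regime.

\begin{theorem}[Law of large numbers for the width and the profile]\label{thm:lln}
Suppose that $1/\sqrt n\ll\mu\ll n$. Then
\[
\frac{w(\bT_n)}{(\mu n^2)^{1/3}}\toP\Big(\frac4{\pi^2}\Big)^{1/3}
\qquad\text{and}\qquad
\max_{1\le k\le h(\bT_n)}\left|\frac{h(\bT_n)\,\cZ_k(\bT_n)}{n}-2\sin^2\frac{\pi k}{h(\bT_n)}\right|\toP0 .
\]
\end{theorem}

At the second order we need a discrete form of this limit shape. For integers $m\ge3$ and $0\le k\le m$, let
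\begin{equation}\label{eq:f}
f^{(m)}_k=\frac{2\sin\frac{k\pi}m\,\sin\frac{(k+1)\pi}m}{m\cos\frac\pi m},
\qquad
f^{(m)}_*=\max_kf^{(m)}_k=\begin{cases}2/m&\text{if $m$ is even},\\ \big(1+\sec\frac\pi m\big)/m&\text{if $m$ is odd}.\end{cases}
\end{equation}

\begin{theorem}[Gaussian fluctuations for the width]\label{thm:clt}
Suppose that $1/\sqrt n\ll\mu\ll n$. Then
\begin{equation}\label{eq:clt}
\frac{w(\bT_n)-nf_*^{(h(\bT_n)+2)}}{\sqrt n}\tod\cN\Big(0,\frac2{\pi^2}\Big).
\end{equation}
If $\mu=\Omega(n^{1/4})$, the left-hand side is asymptotically independent of the tight sequence $h(\bT_n)-t_n$. If $\mu\ll n^{1/4}$, then
\begin{equation}\label{eq:clt2}
\frac{w(\bT_n)-(4\mu n^2/\pi^2)^{1/3}}{\sqrt n}\tod\cN\Big(0,\frac8{3\pi^2}\Big).
\end{equation}
\end{theorem}

In the extreme regime the height is bounded with high probability. By \cite[Theorem 1.11]{ACMU}, it jumps when $\mu/n$ crosses one of the thresholds
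\[
c_m=2\log\frac{\cos(\pi/(m+1))}{\cos(\pi/m)},\qquad m\ge3,
\]
which decrease strictly from $c_3=\log2$ to $0$. Set $c_2=\infty$. Let $(\cG_m(k))_{1\le k\le m-2}$ be the centred Gaussian vector whose covariance $\Gamma_m$ is the explicit finite sum \eqref{eq:Gamma_m} below.

\begin{theorem}[Profile and width in the extreme regime]\label{thm:extreme}
Suppose that $\mu=\Omega(n)$, and fix $m\ge3$.
\begin{enumerate}
\item[(1)] If $\liminf\pr(h(\bT_n)=m-2)>0$, then, conditionally on $h(\bT_n)=m-2$,
\[
\Big(\frac{\cZ_k(\bT_n)-nf_k^{(m)}}{\sqrt n}\Big)_{1\le k\le m-2}\tod\cG_m,
\qquad
\frac{w(\bT_n)-nf_*^{(m)}}{\sqrt n}\tod\cG_m\big(\lfloor\tfrac{m-1}2\rfloor\big)\vee\cG_m\big(\lceil\tfrac{m-1}2\rceil\big).
\]
\item[(2)] If $\mu/n$ has a limit in $(c_m,c_{m-1})$, or if $m=3$ and $\mu\gg n$, then $w(\bT_n)/n\to f_*^{(m)}$ in probability.
\item[(3)] If $\mu-nc_m\to x\in\R$, then $w(\bT_n)/n$ converges in law to a variable that equals $f_*^{(m)}$ or $f_*^{(m+1)}$, with probabilities proportional to $\frac1m\tan^2\frac\pi m$ and $\frac{e^{-x}}{m+1}\tan^2\frac\pi{m+1}$ respectively.
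\end{enumerate}
\end{theorem}

Theorems \ref{thm:lln}--\ref{thm:extreme} are proved in Section \ref{sec:positive}.

\begin{remark}[The width conjecture at a threshold]
For $\mu=n\log2$, the limit of $w(\bT_n)/n$ is $1$ with probability $4/5$ and $1/2$ with probability $1/5$. So \cite[Conjecture 1.10]{ACMU} does not extend to all of the extreme regime, even if its constant is allowed to depend on the sequence $\mu$.
\end{remark}

\subsection{Global properties under a negative bias}

In the stretched regime we always write
\begin{equation}\label{eq:param}
\nu=-\mu,\qquad\rho=e^{-\nu},\qquad\beta=1-\rho,\qquad p=\frac1{1+\rho},\qquad q=1-p,\qquad H_n=n\tanh\frac\nu2 .
\end{equation}
One approximation describes the height throughout this regime.

\begin{theorem}[Height in the stretched regime]\label{thm:negheight}
Suppose that $\nu\gg1/\sqrt n$. Then $Z_n\sim\beta^3\big(2\cosh\frac\nu2\big)^{2N}$ and
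\[
\dtv\Big(h(\bT_n),\ \mathrm{Bin}(2N,p)-N\Big)\longrightarrow0 .
\]
In particular $h(\bT_n)/H_n\to1$ in probability. If $\nu-\log n\to-\infty$, then
\[
\sqrt{2/n}\,\cosh(\nu/2)\,\big(h(\bT_n)-H_n\big)\tod\cN(0,1).
\]
If $\nu-\log n\to x\in(-\infty,\infty]$, then $N-h(\bT_n)$ converges in law to a Poisson variable of mean $2e^{-x}$.
\end{theorem}

Section \ref{sec:negheight} contains the proof. The width is now attained at an exceptionally large generation, so it is governed by extreme value theory. With $\Phi$ the standard normal distribution function, define for $\eta>0$ and integers $K\ge1$
\begin{equation}\label{eq:alpha}
\vartheta(\eta)=\exp\Big(-2\sum_{j\ge1}\frac1j\,\Phi\big(-\sqrt{j\eta/2}\big)\Big),
\qquad
\alpha(K)=\vartheta(\nu^2K)\,(1+\beta K)\,e^{-\nu K}.
\end{equation}
The function $\vartheta$ is continuous, increases to $\vartheta(\infty)=1$, and satisfies $\vartheta(\eta)\sim\eta$ as $\eta\to0$ (Lemma \ref{lem:theta}). Since $\beta\asymp\nu\wedge1$, it follows that
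\begin{equation}\label{eq:alphabounds}
c\,\beta e^{-\nu K}\le\alpha(K)\le C\beta(\nu K)^2e^{-\nu K}\qquad\text{whenever }\nu K\ge1 .
\end{equation}

\begin{theorem}[Width in the stretched regime]\label{thm:negwidth}
Suppose that $\nu\gg1/\sqrt n$. Then, uniformly over integers $K\ge1/\nu$,
\[
\pr\big(w(\bT_n)\le K\big)=\exp\big(-H_n\,\alpha(K)\big)+o(1).
\]
\end{theorem}

We prove this in Section \ref{sec:negwidth}. It has the following more concrete consequences.

\begin{corollary}[Law of large numbers and Gumbel fluctuations]\label{cor:gumbel}
Let $\Lambda=\log(n\nu^2)$. If $1/\sqrt n\ll\nu\ll\log n$, then $\nu\,w(\bT_n)/\Lambda\to1$ in probability. If $1/\sqrt n\ll\nu\ll1$, then for each $x\in\R$,
\[
\pr\Big(\nu\,w(\bT_n)-\log\big(\tfrac12n\nu\Lambda\,\vartheta(\nu\Lambda)\big)\le x\Big)\longrightarrow e^{-e^{-x}}.
\]
\end{corollary}

\begin{proof}
In the first range, $\Lambda/\nu\to\infty$ and $\log(\beta H_n)\sim\Lambda$. By \eqref{eq:alphabounds}, taking $K=\lfloor(1\pm\eps)\Lambda/\nu\rfloor$ gives $\log(H_n\alpha(K))\sim\mp\eps\Lambda$. In the second range, let $K$ be the integer part of $\nu^{-1}\big(\log(\frac12n\nu\Lambda\vartheta(\nu\Lambda))+x\big)$. Then $\nu K\sim\Lambda$, $\vartheta(\nu^2K)\sim\vartheta(\nu\Lambda)$, $\beta\sim\nu$ and $H_n\sim n\nu/2$. Hence $H_n\alpha(K)\to e^{-x}$.
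\end{proof}

\subsection{Results on local properties}

By \cite[Theorem 1.16]{ACMU}, the root degree satisfies
\begin{equation}\label{eq:oldclt}
\frac{\deg_{\bT_n}(\varnothing)-2\mu}{\sqrt{6\mu}}\tod\cN(0,1)
\end{equation}
when $1\ll\mu\ll n^{1/4}$. For larger $\mu\ll n$, a law of large numbers is predicted in \cite[Conjecture 1.17]{ACMU}, and the fluctuations are left open.

\begin{theorem}[Condensation at the root]\label{thm:root}
Suppose that $1\ll\mu\ll n$. Then $\deg_{\bT_n}(\varnothing)/\mu\to2$ in probability, and
\begin{equation}\label{eq:rootclt}
\frac1{\sqrt{6\mu}}\left(\deg_{\bT_n}(\varnothing)-\frac{4n}{h(\bT_n)+2}\sin^2\frac{\pi}{h(\bT_n)+2}\right)\tod\cN(0,1).
\end{equation}
The convergence \eqref{eq:oldclt} holds if $\mu\ll n^{2/5}$. It fails if $\mu=\Omega(n^{2/5})$ and $t_n$ stays bounded away from the integers.
\end{theorem}

The proof is given in Section \ref{sec:root}. In the extreme regime the root degree is the coordinate $k=1$ of Theorem \ref{thm:extreme}(1). Since $f_1^{(m)}\le1/2$ for $m\ge4$, with high probability the tree is then either a star or has root degree at most $(1/2+o(1))n$. This describes the transition asked about in \cite[Remark 1.18]{ACMU}.

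For negative bias, let $\tau$ be the Bienaym\'e tree with offspring law $(pq^j)_{j\ge0}$, which has mean $\rho$. Let $\hat\tau$ be the associated Kesten tree \cite{Kesten}, that is, the infinite random tree with
\begin{equation}\label{eq:kesten}
\pr(\hat\tau|_r=T)=\cZ_r(T)\,\rho^{-r}\,\pr(\tau|_r=T)\qquad\text{for all $r$ and $T$}.
\end{equation}
For fixed $\mu<0$ this is the local limit found in \cite{DU}. It turns out to describe almost all generations of $\bT_n$.

\begin{theorem}[Approximation by Kesten's tree]\label{thm:kesten}
Suppose that $\nu\gg1/\sqrt n$. Fix $\eps\in(0,1)$ and let $r=\lfloor(1-\eps)H_n\rfloor$. Then $\dtv(\bT_n|_r,\hat\tau|_r)\to0$. In particular, $\pr(\deg_{\bT_n}(\varnothing)=k)=kp^2q^{k-1}+o(1)$ uniformly in $k\ge1$.
\end{theorem}

This is established in Section \ref{sec:compare}. Table \ref{tab} collects the first-order results.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.35}
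\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Regime}&$-\mu\gg1/\sqrt n$&$1/\sqrt n\ll\mu\ll n$&$\lim\mu/n\in(c_m,c_{m-1})$\\ \hline\hline
\textbf{Height}&$n\tanh(|\mu|/2)$&$(2\pi^2n/\mu)^{1/3}$ \cite{ACMU}&$m-2$ \cite{ACMU}\\ \hline
\textbf{Width}&$\log(n\mu^2)/|\mu|$ if $|\mu|\ll\log n$&$(4\mu n^2/\pi^2)^{1/3}$&$nf_*^{(m)}$\\ \hline
\textbf{Root degree}&tight&$2\mu$ if $\mu\gg1$&$\frac{4n}m\sin^2\frac\pi m$\\ \hline
\end{tabular}
\caption{First-order behaviour outside the Brownian regime.}\label{tab}
\end{table}

\subsection{Related work and discussion}

The closest work is \cite{ACMU}. Its width bound comes from cutting the contour into short bridges and applying an exponential Markov inequality, which loses constants and requires the factor $(\log n)^{3/2}$. We use instead that $\bT_n$ is an exact mixture of uniform trees of bounded height, and prove a functional central limit theorem for the profile of those trees (Theorem \ref{thm:bounded}). The information we need on the height under a positive bias, namely Lemma \ref{lem:M} and \eqref{eq:odds}, is essentially contained in \cite[Theorems 1.5, 1.6 and 1.11]{ACMU}. We rederive it only to keep the paper self-contained.

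The enumeration of trees by height is due to de Bruijn, Knuth and Rice \cite{dBKR}. For fixed $\mu$, asymptotics of $Z_n$ appear in \cite{DU}, and in the language of Dyck paths in \cite{Guttmann}. Moderate deviations for the height of a uniform Dyck path are studied in \cite{Kousha}, and the related model of a walk penalized by its range in \cite{Bouchot}.

Several of our tools are classical. The chain in Section \ref{sec:walks} is the discrete analogue of Knight's taboo process \cite{Knight}, whose stationary density is a squared sine. Writing additive functionals of a Markov chain as martingales goes back to Gordin and Lif\v sic \cite{GL}. Our proof of Theorem \ref{thm:kesten} adapts to growing radii the one-large-branch lower bound of \cite{DU} and \cite[Section 6.1]{ACMU}. The blocking argument in Section \ref{sec:extremes} is standard in extreme value theory \cite{LLR}, and $\vartheta(\eta)/\eta$ is Siegmund's overshoot function \cite{Siegmund} evaluated at $\sqrt{2\eta}$.

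The proofs rely on the contour of a plane tree being a nearest-neighbour walk, and on the geometric offspring law. We make no claim about other families of trees.

\paragraph{Organization of the rest of the paper.} Section \ref{sec:walks} studies uniform trees of bounded height, and Section \ref{sec:positive} transfers the results to positive bias. Sections \ref{sec:negheight} and \ref{sec:negwidth} treat negative bias and do not depend on the two sections before them. Section \ref{sec:root} returns to the root degree. Appendix \ref{app} concerns the function $\vartheta$.

\section{Encoding trees of bounded height with walks}\label{sec:walks}

For $m\ge3$, let $\T_{n,m}$ be uniform among the trees in $\mathfrak t_n$ of height at most $m-2$, and let $A_m$ be the number of such trees. In this section $\theta=\pi/m$, $f_k=f_k^{(m)}$, $F_k=f_0+\dots+f_k$ and $d_k=k\wedge(m-1-k)$. We can rewrite \eqref{eq:f} as $mf_k=1-\cos((2k+1)\theta)/\cos\theta$. Hence $F_{m-2}=1$, $f_k=f_{m-1-k}$, and $f_k$ is increasing on $0\le k\le(m-1)/2$. Also $f_1=\frac4m\sin^2\theta$, and for $1\le k\le m-2$,
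\begin{equation}\label{eq:fbounds}
c\,\frac{d_k^2}{m^3}\le f_k\le C\,\frac{d_k^2}{m^3},\qquad|f_{k+1}-f_k|=\frac{2\tan\theta}m\big|\sin((2k+2)\theta)\big|\le C\,\frac{d_k}{m^3}.
\end{equation}

\subsection{The contour as a Markov bridge}

Let $X$ be the Markov chain on $\{1,\dots,m-1\}$ with $X_0=1$ and
\[
P(x,x\pm1)=\frac{\sin((x\pm1)\theta)}{2\cos\theta\,\sin(x\theta)},\qquad\text{equivalently}\qquad P(x,x+1)=\frac{f_x}{f_x+f_{x-1}}.
\]
Every nearest-neighbour path of length $2N$ from $1$ to $1$ in this set has probability $(2\cos\theta)^{-2N}$. So the contour walk of $\T_{n,m}$, shifted up by one, has the law of $(X_t)_{t\le2N}$ conditioned on $X_{2N}=1$. We call this the \emph{bridge}. For $k\ge1$, $\cZ_k(\T_{n,m})$ is the number of its steps from $k$ to $k+1$.

\begin{lemma}[Removing the conditioning]\label{lem:bridge}
Let $\chi(u)=\sum_{j\ge2}j^2e^{-(j^2-1)\pi^2u/2}$. If $t\ge1$ and $t+x$ is odd, then $|P^t(x,1)/f_1-1|\le\chi(t/m^2)$. Consequently
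\begin{equation}\label{eq:A}
A_m=\frac{4^n}m\tan^2\theta\,\cos^{2n}\theta\,\Big(1+O\big(\chi(2N/m^2)\big)\Big).
\end{equation}
Moreover, if $2N-t\gg m^2$, the total variation distance between the first $t$ steps of the bridge and those of $X$ tends to $0$.
\end{lemma}

\begin{proof}
Diagonalizing the adjacency matrix of the path gives
\[
P^t(x,1)=\frac2m\,\frac{\sin\theta}{\sin(x\theta)}\sum_{j=1}^{m-1}\sin(j\theta)\sin(jx\theta)\Big(\frac{\cos j\theta}{\cos\theta}\Big)^t .
\]
When $t+x$ is odd, the terms $j$ and $m-j$ agree, and the term $j=m/2$, if present, vanishes. The terms $j=1,m-1$ together contribute $f_1$. For $2\le j<m/2$, use $|\sin jy|\le j|\sin y|$ and $\cos j\theta/\cos\theta\le e^{-(j^2-1)\theta^2/2}$. The latter holds because $\log\cos y+y^2/2$ decreases on $[0,\pi/2)$. This proves the first claim. The others follow because $A_m=(2\cos\theta)^{2N}P^{2N}(1,1)$, and because the first $t$ steps of the bridge have density $P^{2N-t}(X_t,1)/P^{2N}(1,1)$ with respect to those of $X$.
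\end{proof}

\subsection{A martingale for each generation}

For $1\le j,k\le m-2$, define
\[
a_k(j)=\frac{f_k}{f_j}\big(F_{j-1}-\ind{j>k}\big),\qquad b_k(j)=-\frac{f_k}{f_j}\big(F_j-\ind{j\ge k}\big),
\]
and put $a_k=b_k=0$ for $k\in\{0,m-1,m\}$. Set
\begin{equation}\label{eq:Gamma_m}
\Gamma_m(k,l)=\sum_{j=1}^{m-2}f_j\big(a_k(j)a_l(j)+b_k(j)b_l(j)\big).
\end{equation}
Let $U_j(t)$ and $D_j(t)$ count the steps $j\to j+1$ and $j+1\to j$ among the first $t$ steps of $X$, and let
\[
S_k(t)=\sum_{j=1}^{m-2}\big(a_k(j)U_j(t)+b_k(j)D_j(t)\big).
\]
We have $a_k(1)=b_k(m-2)=0$, and $f_xa_k(x)+f_{x-1}b_k(x-1)=0$ for $2\le x\le m-2$. Thus $S_k$ is a martingale. Its quadratic covariations are
\begin{equation}\label{eq:bracket}
[S_k,S_l]_t=\sum_j\big(a_k(j)a_l(j)U_j(t)+b_k(j)b_l(j)D_j(t)\big).
\end{equation}
Note also the symmetry $a_{m-1-k}(m-1-j)=b_k(j)$.

\begin{lemma}[Bounds on the coefficients]\label{lem:coef}
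Let $e_k(j)=|a_k(j)|\vee|b_k(j)|$. If $1\le k\le(m-1)/2$, then $e_k(j)\le C(1\wedge k^2/j^2)$. For all $0\le k,l\le m$,
\begin{equation}\label{eq:lip}
\sum_j\Big(\big(a_k(j)-a_l(j)\big)^2+\big(b_k(j)-b_l(j)\big)^2\Big)\le C|k-l|.
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity, $F_j/f_j\le m$ for $j\le(m-1)/2$, and symmetrically $(1-F_{j-1})/f_j\le m$ for $j\ge(m-1)/2$. Let $k\le(m-1)/2$. If $j<k$ or $j>(m-1)/2$, we get $e_k(j)\le mf_k\le Ck^2/m^2$. For the remaining $j$, we have $e_k(j)\le f_k/f_j\le Ck^2/j^2$. This is the first claim.

By symmetry, all the coefficients are uniformly bounded. So it suffices to prove \eqref{eq:lip} with absolute values in place of squares, and then only for $l=k+1$. The cases $k=0$ and $k\ge m-2$ follow from the first claim and symmetry. Otherwise, the terms $j\in\{k,k+1\}$ contribute $O(1)$. By \eqref{eq:fbounds}, the terms $j<k$ contribute at most
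\[
2|f_{k+1}-f_k|\sum_{j<k}\frac{F_j}{f_j}\le C\frac{d_k}{m^3}\Big(m^2+\sum_{d>d_k}\frac{m^3}{d^2}\Big)\le C,
\]
where the last sum accounts for $(m-1)/2<j<k$. The terms $j>k+1$ are handled by symmetry.
\end{proof}

\begin{lemma}[Moment estimates]\label{lem:mart}
For $1\le k\le m-2$ and every path started from $1$,
\begin{equation}\label{eq:decomp}
\big|U_k(t)-\tfrac t2f_k-S_k(t)\big|+\big|D_k(t)-\tfrac t2f_k-S_k(t)\big|\le Cd_k .
\end{equation}
For the unconditioned chain, all $t\ge m^2$ and all $0\le k,l\le m$,
\begin{align}
\E\big|[S_k,S_l]_t-\tfrac t2\Gamma_m(k,l)\big|&\le Cm\sqrt t,\label{eq:br1}\\
\E\big|[S_1,S_1]_t-\tfrac t2\Gamma_m(1,1)\big|+\|S_1(t)\|_2&\le C\big(\sqrt{t/m^3}+1\big),\label{eq:br2}\\
\E\big(S_k(t)-S_l(t)\big)^4&\le C\big(t|k-l|/m\big)^2.\label{eq:four}
\end{align}
\end{lemma}

\begin{proof}
We have $a_k(j)+b_k(j)=\ind{j=k}-f_k$, $U_j(t)-D_j(t)=\ind{j<X_t}$ and $\sum_jD_j(t)=(t-X_t+1)/2$. Therefore
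\[
S_k(t)=D_k(t)-\tfrac12f_k(t-X_t+1)+\sum_{j<X_t}a_k(j).
\]
Lemma \ref{lem:coef} and symmetry give $\sum_je_k(j)\le Cd_k$. As $mf_k\le C$, this proves \eqref{eq:decomp}.

Taking expectations in \eqref{eq:decomp} yields $\E(U_j(t)+D_j(t))\le tf_j+Cd_j$. By \eqref{eq:bracket}, \eqref{eq:fbounds} and Lemma \ref{lem:coef},
\[
\E S_k(t)^2\le\sum_je_k(j)^2(tf_j+Cd_j)\le C\big(td_k^3/m^3+d_k^2\big).
\]
This includes the bound on $\|S_1(t)\|_2$. Inserting it back into \eqref{eq:decomp} gives, for every $j$,
\begin{equation}\label{eq:conc}
\big\|U_j(t)-\tfrac t2f_j\big\|_2+\big\|D_j(t)-\tfrac t2f_j\big\|_2\le C\Big(\sqrt{td_j^3/m^3}+d_j\Big).
\end{equation}
The right-hand side is at most $C\sqrt t$, so summing over $j$ in \eqref{eq:bracket} gives \eqref{eq:br1}. Summing \eqref{eq:conc} against $e_1(j)^2\le Cj^{-4}$ gives \eqref{eq:br2}.

Finally, \eqref{eq:conc} implies $\|U_j(t)+D_j(t)\|_2\le Ct/m$. By \eqref{eq:lip} and Minkowski's inequality, the quadratic variation of $S_k-S_l$ at time $t$ has $L^2$ norm at most $Ct|k-l|/m$. Burkholder's inequality \cite[Theorem 2.10]{HH} now gives \eqref{eq:four}.
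\end{proof}

\subsection{Fluctuations of the profile}

Let $f(x)=2\sin^2(\pi x)$ and $F(x)=\int_0^xf$. Let $\cG$ be the centred Gaussian process on $[0,1]$ that vanishes at $0$ and $1$ and has covariance
\[
\Gamma(x,y)=2f(x)f(y)\int_0^1\frac{\big(F(u)-\ind{u>x}\big)\big(F(u)-\ind{u>y}\big)}{f(u)}\,du,\qquad 0<x,y<1 .
\]
Write $\xi_k=(\cZ_k(\T_{n,m})-nf_k)/\sqrt n$ for $1\le k\le m$, and $\xi_0=0$.

\begin{theorem}[Profile of a uniform tree of bounded height]\label{thm:bounded}
Suppose that $3\le m=m_n\ll\sqrt n$.
\begin{enumerate}
\item[(1)] If $m$ is constant, then $(\xi_k)_{1\le k\le m-2}$ converges in law to $\cG_m$.
\item[(2)] If $m\to\infty$, the linear interpolation of $k/m\mapsto\xi_k$ converges in law in $C[0,1]$ to $\cG$, and
\[
\frac{w(\T_{n,m})-nf_*^{(m)}}{\sqrt n}\tod\cN\Big(0,\frac2{\pi^2}\Big).
\]
\item[(3)] If $1\ll m\ll n^{1/3}$, then $(\cZ_1(\T_{n,m})-nf_1)/\sqrt{3nf_1}$ converges in law to $\cN(0,1)$.
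\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{The covariances.} Let $m\to\infty$. If $k/m\to x$ and $j/m\to u\in(0,1)\setminus\{x\}$, then both $a_k(j)$ and $-b_k(j)$ tend to $f(x)(F(u)-\ind{u>x})/f(u)$. By bounded convergence, $\Gamma_m(k,l)\to\Gamma(x,y)$ when also $l/m\to y$. For fixed $j$ we have $f_j/f_1\to j(j+1)/2$ and $F_j\to0$. Therefore
\[
\frac{\Gamma_m(1,1)}{f_1}=\sum_{j=2}^{m-2}\frac{f_1}{f_j}(1-F_{j-1})^2+\sum_{j=1}^{m-2}\frac{f_1}{f_j}(1-F_j)^2\longrightarrow\sum_{j\ge2}\frac2{j(j+1)}+\sum_{j\ge1}\frac2{j(j+1)}=3,
\]
the terms being dominated by $f_je_1(j)^2/f_1\le Cj^{-2}$.

\textbf{The unconditioned chain.} We use the martingale central limit theorem \cite[Section 3.2]{HH} in the following form. If the increments of a centred martingale array are bounded by a constant tending to $0$, and its quadratic variation tends in $L^1$ to a constant $v$, then its terminal value converges in law to $\cN(0,v)$.

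Let $t\gg m^2$. By \eqref{eq:br1}, this theorem applies to every finite linear combination of the variables $S_k(t)/\sqrt{t/2}$. By \eqref{eq:four} and Kolmogorov's criterion, the interpolation of $k/m\mapsto S_k(t)/\sqrt{t/2}$ is tight in $C[0,1]$. In particular $\max_k|S_k(t)|=O_\pr(\sqrt t)$. So these variables converge to $\cG_m$ if $m$ is constant, and to $\cG$ if $m\to\infty$. If $m\to\infty$ and $t\gg m^3$, then \eqref{eq:br2} shows in the same way that $S_1(t)/\sqrt{3tf_1/2}$ converges to $\cN(0,1)$.

\textbf{The bridge.} Put $r=\lceil m\sqrt n\rceil$, so that $m^2\ll r\ll n$. The time reversal of the bridge is again the bridge, and we mark its functionals with a prime. By \eqref{eq:decomp},
\[
\cZ_k(\T_{n,m})=U_k(2N-r)+D'_k(r)=nf_k+S_k(2N-r)+S'_k(r)+O(d_k).
\]
By Lemma \ref{lem:bridge}, each of the vectors $S(2N-r)$ and $S'(r)$ is within $o(1)$ in total variation of its unconditioned version. Hence $\max_k|S'_k(r)|+m=o_\pr(\sqrt n)$. In case (3), \eqref{eq:br2} also gives $|S_1'(r)|+1=o_\pr(\sqrt{nf_1})$. This proves all the claims on the profile.

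\textbf{The width.} Let $m\to\infty$. Let $k_0=\lfloor(m-1)/2\rfloor$, which maximizes $f_k$, and let $\hat k\ge1$ maximize $\cZ_k(\T_{n,m})$. Then
\[
\xi_{k_0}\le\frac{w(\T_{n,m})-nf_*^{(m)}}{\sqrt n}\le\xi_{\hat k},
\qquad
0\le m(f_{k_0}-f_{\hat k})\le\frac{2m}{\sqrt n}\max_k|\xi_k|\toP0 .
\]
Since $mf_k=f(k/m)+O(1/m)$, the second relation forces $\hat k/m\to1/2$ in probability. By tightness in $C[0,1]$, we get $\xi_{\hat k}-\xi_{k_0}\to0$ in probability, so the limit is $\cG(1/2)$. Substituting $y=\pi u$, its variance is
\[
16\int_0^{1/2}\frac{F(u)^2}{f(u)}\,du=\frac8{\pi^3}\int_0^{\pi/2}\Big(\frac{y^2}{\sin^2y}-2y\cot y+\cos^2y\Big)dy=\frac2{\pi^2}.
\]
Here the first two terms form the derivative of $-y^2\cot y$, which vanishes at both ends.
\end{proof}

\section{Width under a positive bias}\label{sec:positive}

\subsection{Relating height-biased and height-bounded trees}

Let $\mu>0$. Take $G$ independent of $\bT_n$ with $\pr(G=j)=(1-e^{-\mu})e^{-\mu j}$ for $j\ge0$, and set
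\[
M=h(\bT_n)+2+G .
\]
Then
\begin{equation}\label{eq:mixture}
\pr(\bT_n=T,\,M=m)=\frac{(1-e^{-\mu})e^{-\mu(m-2)}}{Z_n}\,\ind{h(T)\le m-2}.
\end{equation}
Thus, \emph{given $M=m$, the tree $\bT_n$ has exactly the law of $\T_{n,m}$}, and $\pr(M=m)$ is proportional to $e^{-\mu m}A_m$. Since $\E G\le1/\mu$, we have $M=h(\bT_n)+2$ with high probability when $\mu\gg1$.

In the intermediate regime, put $\sigma_n^2=t_n^4/(6\pi^2n)=t_n/(3\mu)$. There $1\ll t_n\ll\sqrt n$ and $1/\mu\ll\sigma_n\ll t_n$. Moreover $\sigma_n\asymp(n/\mu^4)^{1/6}$.

\begin{lemma}[Location of $M$]\label{lem:M}
If $1/\sqrt n\ll\mu\ll n$, then $M-t_n=O_\pr(1+\sigma_n)$. If also $\mu\ll n^{1/4}$, then $(M-t_n)/\sigma_n$ converges in law to $\cN(0,1)$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\mu x-2n\log\cos(\pi/x)$ for $x\ge3$. The series $-2\log\cos y=y^2+\cdots$ has nonnegative coefficients. Hence $\phi''(x)\ge6\pi^2n/x^4$, with asymptotic equality as $x\to\infty$, and $\phi'(x)=\mu-2\pi^2nx^{-3}(1+O(x^{-2}))$. So $\phi$ attains its minimum over the integers at some $m_0=t_n+O(1)$.

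Let $v_m=\pr(M=m)/\pr(M=m_0)$. By \eqref{eq:A}, $v_m\sim e^{\phi(m_0)-\phi(m)}$ whenever $m\sim t_n$. Taylor's formula then gives $\sum_mv_m\ge c(1+\sigma_n)$. If $\sigma_n\to\infty$, it also gives $v_m\sim e^{-(m-t_n)^2/(2\sigma_n^2)}$ for $m-t_n=O(\sigma_n)$. It remains to control the tails.

For all $m\ge3$ we have $v_m\le C(1\vee t_n/m)^3e^{\phi(m_0)-\phi(m)}$. For $m\le\sqrt n$ this follows from \eqref{eq:A}. For $m>\sqrt n$ it follows from $A_m\le C4^nn^{-3/2}$ and $\cos^{2n}(\pi/m)\ge c$. Put $R=n/t_n^2\asymp t_n^2/\sigma_n^2$, which diverges. Integrating the lower bound on $\phi''$ twice, starting from $m_0\pm1$, gives
\[
\phi(m)-\phi(m_0)\ge\begin{cases}cR\,(t_n/m)^2&\text{if }m<t_n/2,\\ c\,(|m-m_0|-1)_+^2/\sigma_n^2&\text{if }t_n/2\le m\le2t_n,\\ cR\,m/t_n&\text{if }m>2t_n.\end{cases}
\]
The two outer ranges contribute $O(t_ne^{-cR})=o(\sigma_n)$ to $\sum_mv_m$. In the middle range the weights have Gaussian tails at scale $1+\sigma_n$. Both claims follow.
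\end{proof}

Theorem \ref{thm:bounded}(2) holds along every sequence $m\sim t_n$, hence uniformly over any window $|m/t_n-1|\le\eps_n$ with $\eps_n\to0$. By Lemma \ref{lem:M}, some such window contains $M$ with high probability. We may therefore apply this result to $\bT_n$ conditionally on $M$. The same goes for Theorem \ref{thm:bounded}(3) when $\mu\gg1$, since then $t_n\ll n^{1/3}$.

\subsection{The intermediate regime}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By Theorem \ref{thm:bounded}(2),
\[
\max_{1\le k\le M}\big|\cZ_k(\bT_n)-nf_k^{(M)}\big|=O_\pr(\sqrt n)=o_\pr(n/t_n).
\]
Also $Mf_k^{(M)}=2\sin^2(\pi k/M)+O(1/M)$. Since $G=O_\pr(1/\mu)=o_\pr(t_n)$, both $M/t_n$ and $h(\bT_n)/t_n$ tend to $1$ in probability. This proves the statement on the profile. Taking the maximum over $k$ gives $w(\bT_n)=(1+o_\pr(1))\,2n/t_n$, and $2n/t_n=(4\mu n^2/\pi^2)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
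Conditionally on $M$, the variable $W_n=(w(\bT_n)-nf_*^{(M)})/\sqrt n$ converges to $\cN(0,2/\pi^2)$. In particular it is asymptotically independent of every tight sequence of functions of $M$. If $\mu\gg1$, then $M=h(\bT_n)+2$ with high probability. This gives \eqref{eq:clt} in that case and, with Lemma \ref{lem:M}, the claim for $\mu=\Omega(n^{1/4})$. If $\mu=O(1)$, we use $f_*^{(m)}=2/m+O(m^{-3})$ to get
\[
n\big|f_*^{(M)}-f_*^{(h(\bT_n)+2)}\big|=O_\pr\Big(\frac n{\mu t_n^2}+\frac n{t_n^3}\Big)=O_\pr(t_n)=o_\pr(\sqrt n).
\]
By a subsequence argument, \eqref{eq:clt} holds in general.

Now let $\mu\ll n^{1/4}$. Then
\[
\frac{w(\bT_n)-2n/t_n}{\sqrt n}=W_n-(1+o_\pr(1))\,\frac{2\sqrt n\,\sigma_n}{t_n^2}\cdot\frac{M-t_n}{\sigma_n}+O_\pr\Big(\frac\mu{\sqrt n}\Big),
\]
and $4n\sigma_n^2/t_n^4=2/(3\pi^2)$. By Lemma \ref{lem:M} and asymptotic independence, the limit is centred normal with variance $2/\pi^2+2/(3\pi^2)=8/(3\pi^2)$.
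\end{proof}

\subsection{The extreme regime}

\begin{proof}[Proof of Theorem \ref{thm:extreme}]
With high probability $M=h(\bT_n)+2$, so the first limit in (1) follows from \eqref{eq:mixture} and Theorem \ref{thm:bounded}(1). It implies the second, because $f_k^{(m)}$ is maximal exactly at $k=\lfloor\frac{m-1}2\rfloor$ and $k=\lceil\frac{m-1}2\rceil$.

The star shows that $Z_n\ge e^{-\mu}$, so $\pr(h(\bT_n)>j)\le4^ne^{-\mu j}$. Thus $M$ is bounded by a constant with high probability. For each fixed $j\ge3$, \eqref{eq:A} gives
\begin{equation}\label{eq:odds}
\frac{\pr(M=j+1)}{\pr(M=j)}\sim\frac{j\,\tan^2\frac\pi{j+1}}{(j+1)\tan^2\frac\pi j}\;e^{nc_j-\mu}.
\end{equation}
The $c_j$ decrease strictly, since $\log\cos(\pi/x)$ is strictly concave on $(2,\infty)$. So in case (2), $M=m$ with high probability. In case (3), $M\in\{m,m+1\}$ with high probability, with the stated odds. Part (1) completes the proof.
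\end{proof}

\section{The partition function and the height under a negative bias}\label{sec:negheight}

In this section and the next we use the notation \eqref{eq:param} and write $H=H_n$. We have $H=n\beta/(1+\rho)$, so the assumption $\nu\gg1/\sqrt n$ gives
\begin{equation}\label{eq:scales}
H\gg\sqrt n,\qquad\beta H\asymp n\beta^2\to\infty,\qquad\frac{2H}{n+H}=\beta .
\end{equation}
For $k\ge1$, let $B(k)$ be the number of trees in $\mathfrak t_n$ of height at least $k-1$. The formula of de Bruijn, Knuth and Rice \cite{dBKR} states that $B(k)=\sum_{j\ge1}\delta_{jk}$, where for $k\in\Z$
\[
\delta_k=\binom{2N}{N+k-1}-2\binom{2N}{N+k}+\binom{2N}{N+k+1}=\binom{2n}{n+k}\frac{2k^2-n}{n(2n-1)}.
\]

\begin{proof}[Proof of Theorem \ref{thm:negheight}]
Let $J=\mathrm{Bin}(2N,p)-N$, so that $\pr(J=h)=\binom{2N}{N+h}(pq)^N\rho^{-h}$. Note that $(pq)^{-1}=(2\cosh\frac\nu2)^2$.

\textbf{Lower bound.} For $2\sqrt n\le k\le n$,
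\[
\frac{\delta_{k+1}}{\delta_k}=\Big(1-\frac{2k+1}{n+k+1}\Big)\Big(1+\frac{2(2k+1)}{2k^2-n}\Big)\le1,
\qquad
\delta_k=\binom{2N}{N+k-1}\frac{4k^2-2n}{(n+k)(n+k-1)},
\]
and $\delta_k=0$ for $k>n$. So $B(k)-B(k+1)\ge\delta_k-\delta_{k+1}$ in this range. If $k\le n$ and $k\sim H$, then \eqref{eq:scales} gives $1-\delta_{k+1}/\delta_k=(1+o(1))\beta+O(1/H)\sim\beta$, and $\delta_k\sim\beta^2\binom{2N}{N+k-1}$. Taking $k=h+1$, we obtain
\begin{equation}\label{eq:lower}
Z_n\,\pr\big(h(\bT_n)=h\big)\ge(1-o(1))\,\beta^3(pq)^{-N}\,\pr(J=h),
\end{equation}
uniformly over any window $|h/H-1|\le\eps_n$ with $\eps_n\to0$. Since $J=H+O_\pr(\sqrt n)$, we can choose such a window that contains $J$ with high probability.

\textbf{Upper bound.} Choose integers $k_0$ with $\sqrt n\ll k_0\ll H$. For $k\le i\le n$ we have $\binom{2n}{n+i+1}\le e^{-k/n}\binom{2n}{n+i}$. Hence $0\le\delta_{jk}\le2j^2e^{-(j-1)k^2/n}\delta_k$ for $k>k_0$, and $B(k)\le(1+o(1))\delta_k$ uniformly in $k>k_0$. Summing the telescoping bound $\rho^{-h}\le\rho^{-k_0}+\beta\sum_{k_0<k\le h+1}\rho^{1-k}$ over all trees gives
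\[
Z_n\le|\mathfrak t_n|\,\rho^{-k_0}+(1+o(1))\,\beta\sum_{k>k_0}\rho^{1-k}\delta_k .
\]
By the binomial theorem, $\sum_{k\in\Z}\rho^{1-k}\delta_k=\beta^2(pq)^{-N}$. Moreover $\delta_k\ge-C4^nn^{-3/2}$ for all $k$, and $\beta\sum_{k\le k_0}\rho^{1-k}\le\rho^{-k_0}$. Therefore
\[
Z_n\le(1+o(1))\,\beta^3(pq)^{-N}+C4^nn^{-3/2}e^{\nu k_0}.
\]
The last term is negligible. Indeed $n^{-3/2}\ll\beta^3$, and the inequality $\log\cosh x\ge\frac x2\tanh x$ gives $(4pq)^{-N}\ge e^{\nu H/4}\ge e^{\nu k_0}$ for large $n$.

Summing \eqref{eq:lower} over the window now shows that $Z_n\sim\beta^3(pq)^{-N}$. Then \eqref{eq:lower} says that $\pr(h(\bT_n)=h)\ge(1-o(1))\pr(J=h)$ on a set containing $J$ with high probability, so the total variation distance tends to $0$. The remaining claims are the normal and Poisson approximations of $N-J$, which has law $\mathrm{Bin}(2N,q)$.
\end{proof}

\section{Width under a negative bias}\label{sec:negwidth}

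\subsection{The generation sizes of Kesten's tree}

Put $\kappa=\nu/\beta\ge1$. Let $(V_t)_{t\ge0}$ be the linear birth and death process in which each individual dies at rate $\kappa$ and gives birth at rate $\kappa\rho$. Its generating function $g_t(s)=\E_1s^{V_t}$ solves $\partial_tg_t=\kappa(1-g_t)(1-\rho g_t)$, so
\begin{equation}\label{eq:g}
\frac{1-g_t(s)}{1-\rho g_t(s)}=\rho^t\,\frac{1-s}{1-\rho s}\quad(0\le s<1/\rho),\qquad\pr_1(V_t>0)=\frac{\beta\rho^t}{1-\rho^{t+1}} .
\end{equation}
In particular $g_1(s)=p/(1-qs)$. Thus, at integer times, $V$ gives the generation sizes of $\tau$.

Let $Y$ be the Doob transform of $V$ by the martingale $\rho^{-t}V_t$. It is the chain on $\{1,2,\dots\}$ that jumps from $y$ to $y+1$ at rate $\kappa\rho(y+1)$, and to $y-1$ at rate $\kappa(y-1)$. By \eqref{eq:kesten}, the sequence $(\cZ_k(\hat\tau))_{k\ge0}$ has the law of $(Y_k)_{k\ge0}$ under $\pr_1$. By detailed balance, $Y$ is reversible with respect to
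\[
\varpi(y)=\beta^2y\rho^{y-1},\qquad\text{whose tail is}\qquad\bar\varpi(K)=\sum_{y>K}\varpi(y)=(1+\beta K)\rho^K .
\]
Since $\E_yY_1=\rho y+1+\rho$, under $\pr_\varpi$ we have
\begin{equation}\label{eq:moments}
\E Y_0=\frac{1+\rho}\beta=\frac nH,\qquad\operatorname{Cov}(Y_0,Y_j)=\frac{2\rho^{j+1}}{\beta^2}\quad(j=0,1,\dots).
\end{equation}

\begin{lemma}[Mixing and return estimates]\label{lem:Y}\leavevmode
\begin{enumerate}
\item[(1)] The chains started from $1$ and from $\varpi$ can be coupled so that the first never exceeds the second and, for $\nu t\ge1$, they agree from time $t$ onwards with probability at least $1-4e^{-\nu t}$.
\item[(2)] If $\nu t\ge1$, $A\in\sigma(Y_s:s\le u)$ and $A'\in\sigma(Y_s:s\ge u+t)$, then $|\pr_\varpi(A\cap A')-\pr_\varpi(A)\pr_\varpi(A')|\le8e^{-\nu t}$.
\item[(3)] For $t\ge1$ and $y\ge1$, we have $\pr_y(Y_t\ge y)\le4\exp\big(-\frac12\nu(y-1)\tanh\frac{\nu t}4\big)$.
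\end{enumerate}
\end{lemma}

\begin{proof}
The process $Y-1$ has the same individual rates as $V$, plus immigration at rate $2\kappa\rho$. So the chain from $y$ is the sum of the chain from $1$ and an independent copy of $V$ started from $y-1$. By \eqref{eq:g}, for $\nu t\ge1$ this copy survives until time $t$ with probability at most $2\beta(y-1)e^{-\nu t}$. The $\varpi$-mean of $y-1$ is at most $2/\beta$, which proves (1). By the triangle inequality, $\sum_y\varpi(y)\,\dtv(\pr_y(Y_t\in\cdot),\varpi)\le8e^{-\nu t}$, which proves (2).

For (3), we have $\E_ys^{Y_t}=\rho^{-t}s\,g_t'(s)\,g_t(s)^{y-1}$. At $s=e^{\nu/2}$, and with $a=\rho^t$, formula \eqref{eq:g} gives
\[
\frac{g'_t(s)}a=\Big(\frac{s+1}{s+a}\Big)^2\le4,
\qquad
\frac{g_t(s)}s=\frac{1+as}{s+a}=\frac{\cosh(\frac{\nu t}2-\frac\nu4)}{\cosh(\frac{\nu t}2+\frac\nu4)}\le\exp\Big(-\frac\nu2\tanh\frac{\nu t}4\Big).
\]
Markov's inequality finishes the proof.
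\end{proof}

\subsection{Relating height-biased trees and Kesten's tree}\label{sec:compare}

\begin{proof}[Proof of Theorem \ref{thm:kesten}]
Each tree with $j$ vertices has probability $p(pq)^{j-1}$ of being equal to $\tau$. Put $u_j=\E[\rho^{-h(\tau)};|\tau|=j]$. Theorem \ref{thm:negheight} holds for arbitrary sequences, so it applies with bias $-\nu$ uniformly over sizes $j\in[\eps n/4,n]$. Uniformly over these $j$, it gives
\begin{equation}\label{eq:u}
\E\big[\rho^{-h(\tau)};\,|\tau|=j,\ h(\tau)\ge\eps H/8\big]\sim u_j\sim p\beta^3\sim u_n .
\end{equation}

For a tree $T$ of height $r$, write $k=\cZ_r(T)$ and $s=|T|-k$. Call $T$ \emph{good} if $k\le(H/\beta)^{1/2}$ and $s\le(1-\eps/2)n$. We claim that $\hat\tau|_r$ is good with high probability. By Lemma \ref{lem:Y}(1), it suffices to check the two bounds for the stationary chain. By \eqref{eq:moments} and \eqref{eq:scales}, $\E Y_r\le2/\beta\ll(H/\beta)^{1/2}$. Also $\sum_{j<r}Y_j$ has mean at most $(1-\eps)n$ and variance at most $4r/\beta^3\le4n/\beta^2\ll n^2$. This proves the claim.

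Let $T$ be good, and let $\tau_1,\dots,\tau_k$ be independent copies of $\tau$. By the branching property,
\begin{equation}\label{eq:branch}
\pr(\bT_n|_r=T)=\frac{\rho^{-r}\,\pr(\tau|_r=T)}{u_n}\;\E\Big[\rho^{-\max_ih(\tau_i)};\ \sum_i|\tau_i|=n-s\Big].
\end{equation}
Let $E_i$ be the event that the trees other than $\tau_i$ have total size at most $\eps n/4$ and all have height less than $\eps H/8$. We have $\E|\tau|=1/\beta$, and $\pr(h(\tau)\ge j)=\rho^j/(1+\rho+\dots+\rho^j)\le1/(j+1)$ by \eqref{eq:g}. Hence
\[
1-\pr(E_i)\le\frac{4k}{\eps\beta n}+\frac{8k}{\eps H}\le\frac{12}{\eps(\beta H)^{1/2}}\longrightarrow0 .
\]
The $k$ events $E_i\cap\{h(\tau_i)\ge\eps H/8\}$ are disjoint. On the $i$-th of them, $\tau_i$ is the highest tree, and the size constraint prescribes for it a size in $[\eps n/4,n]$ determined by the other trees. Conditioning on those trees and using \eqref{eq:u}, we find that the expectation in \eqref{eq:branch} is at least $(1-o(1))ku_n$. By \eqref{eq:kesten},
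\[
\pr(\bT_n|_r=T)\ge(1-o(1))\,\pr(\hat\tau|_r=T)
\]
uniformly over good $T$. This proves the convergence in total variation. Finally, \eqref{eq:kesten} gives $\pr(\cZ_1(\hat\tau)=k)=kp^2q^{k-1}$.
\end{proof}

\subsection{The largest generation of Kesten's tree}\label{sec:extremes}

In this subsection $K=K_n$ is a sequence of positive integers with $\ell:=\nu K\to\infty$. We write $\eta=\nu^2K=\nu\ell$ and $\alpha=\alpha(K)=\vartheta(\eta)\bar\varpi(K)$. All maxima are over integer times.

\begin{lemma}[One block]\label{lem:block}
If $L=L_n$ are integers with $\ell^2\le\beta L\le2\ell^3$, then
\[
\pr_\varpi\Big(\max_{1\le k\le L}Y_k>K\Big)\sim\alpha L .
\]
\end{lemma}

\begin{proof}
Passing to a subsequence, we assume that $\eta$ converges in $[0,\infty]$.

\textbf{Sampling on a grid.} Let $\Delta=\Delta_n\ge1$ be integers with $\Delta\eta\to\gamma\in(0,\infty]$, where $\Delta=1$ if $\gamma=\infty$. Put $I=\lfloor L/\Delta\rfloor$. Then $\beta\Delta$ is both $O(1)$ and $\Omega(1/\ell)$, so $I\to\infty$ and $I=O(\ell^4)$. We claim that
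\begin{equation}\label{eq:grid}
\pr_\varpi\Big(\max_{1\le i\le I}Y_{i\Delta}>K\Big)\sim I\,\vartheta(\gamma)\,\bar\varpi(K).
\end{equation}
Decompose according to the first index at which the maximum is attained. By the Markov property and reversibility, the left-hand side equals
\begin{equation}\label{eq:argmax}
\sum_{i=1}^I\sum_{y>K}\varpi(y)\,\pr_y\big(Y_{j\Delta}<y\text{ for }1\le j<i\big)\,\pr_y\big(Y_{j\Delta}\le y\text{ for }1\le j\le I-i\big).
\end{equation}
By Lemma \ref{lem:Y}(3) and $\tanh x\ge(x\wedge1)/2$, for every $j_0\ge0$ and $y>K$,
\begin{equation}\label{eq:late}
\sum_{j_0<j\le I}\pr_y(Y_{j\Delta}\ge y)\le4\sum_{j>j_0}e^{-j\Delta\eta/16}+4Ie^{-\ell/4},
\end{equation}
and the last term tends to $0$. If $\gamma=\infty$, take $j_0=0$. Both probabilities in \eqref{eq:argmax} then tend to $1$ uniformly, which proves \eqref{eq:grid}.

Let now $\gamma<\infty$, so that $\nu\Delta\to0$ and $\kappa\to1$. The values $y>K+\sqrt\ell/\nu$ have $\varpi$-mass $o(\bar\varpi(K))$ and may be discarded. Start the chain from any of the remaining $y$, and consider the process $s\mapsto\nu(Y_{s\Delta}-y)$. Its jumps have size $\nu\to0$. When $Y$ is at $z$, its drift and its variance rate are
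\[
\nu\Delta\big(\kappa(1+\rho)-\nu z\big)\qquad\text{and}\qquad\nu^2\Delta\kappa\big(\rho(z+1)+z-1\big).
\]
These tend to $-\gamma$ and $2\gamma$ uniformly over $|z-y|\le\sqrt\ell/\nu$, because $z\sim K$ there. By the diffusion approximation for Markov jump processes \cite[Chapter 7]{EK}, the process converges to Brownian motion with drift $-\gamma$ and variance $2\gamma$. At integer times this is a random walk $(Q_j)$ with $\cN(-\gamma,2\gamma)$ steps. The identity of Sparre Andersen \cite[Section XII.7]{Feller} gives
\[
\pr(Q_j<0\text{ for all }j\ge1)=\exp\Big(-\sum_{j\ge1}\frac{\pr(Q_j\ge0)}j\Big)=\vartheta(\gamma)^{1/2}.
\]
For $j_0<i\le I-j_0$, apply the convergence to the first $j_0$ steps in each factor of \eqref{eq:argmax}, and \eqref{eq:late} to the later steps. Only $2j_0=o(I)$ values of $i$ are left out. Letting $n\to\infty$ and then $j_0\to\infty$ proves \eqref{eq:grid}.

If $\lim\eta>0$, the lemma is \eqref{eq:grid} with $\Delta=1$.

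\textbf{The case $\eta\to0$.} Now $\nu\to0$ and $\alpha\sim\eta\bar\varpi(K)\sim\nu^3K^2\rho^K$. Fix $\gamma>0$ and take $\Delta=\lceil\gamma/\eta\rceil$. By \eqref{eq:grid}, the probability in the lemma is at least $(\vartheta(\gamma)/\gamma-o(1))\alpha L$. Letting $\gamma\to0$ gives the lower bound.

For the upper bound we let time run continuously. Define $\psi(1)=0$ and
\[
\psi(z+1)-\psi(z)=\frac{1-\bar\varpi(z)}{\kappa\rho(z+1)\varpi(z)}=\frac{(1-\bar\varpi(z))\,\rho^{-z}}{\kappa\beta^2z(z+1)} .
\]
By detailed balance, the generator of $Y$ maps $\psi$ to the constant $1$. Let $\zeta$ be the first real time at which $Y>K$. Optional stopping at $\zeta\wedge L$ gives
\[
\psi(K+1)\,\pr_\varpi(\zeta\le L)\le L+\E_\varpi\,\psi\big(Y_0\wedge(K+1)\big)=L+\sum_{z=1}^K\frac{(1+\beta z)(1-\bar\varpi(z))}{\kappa\beta^2z(z+1)}\le L+2K,
\]
where we used $1-\bar\varpi(z)\le1\wedge(\beta z)^2$. Here $K\le\ell/\beta\ll L$. Keeping only the increments with $K/2\le z\le K$, we get
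\[
\psi(K+1)\ge(1-o(1))\,\frac{\rho^{-K}}{\kappa\beta^3K^2}=\frac{1-o(1)}\alpha .
\]
Hence $\pr_\varpi(\zeta\le L)\le(1+o(1))\alpha L$.
\end{proof}

\begin{proposition}[Exponential law of the first large generation]\label{prop:exp}
Uniformly over integers $r\ge1$,
\[
\pr_1\Big(\max_{1\le k\le r}Y_k\le K\Big)=e^{-\alpha r}+o(1).
\]
\end{proposition}

\begin{proof}
Let $L=\lceil\ell^3/\beta\rceil$ and $L'=\lceil\ell^2/\beta\rceil$. By \eqref{eq:alphabounds}, $ce^{-\ell}\le\alpha L\to0$. By monotonicity in $r$, it suffices to treat $r=\lfloor s/\alpha\rfloor$ for fixed $s>0$.

We first work under $\pr_\varpi$. Cut $\{1,\dots,r\}$ into $b=\lfloor r/(L+L')\rfloor\sim s/(\alpha L)$ blocks of length $L$, each followed by a gap of length $L'$, and a remainder shorter than $L+L'$. By Lemma \ref{lem:block}, the chain exceeds $K$ in some gap or in the remainder with probability $O(b\alpha L'+\alpha L)=o(1)$. By Lemma \ref{lem:Y}(2), treating the blocks as independent costs at most $8be^{-\nu L'}=O(e^{\ell-\ell^2})$. So the probability is
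\[
\big(1-(1+o(1))\alpha L\big)^b+o(1)=e^{-s}+o(1).
\]
Finally, use the coupling of Lemma \ref{lem:Y}(1). With high probability, neither chain exceeds $K$ at times $1,\dots,L'$, and the two agree afterwards. So the same limit holds under $\pr_1$.
\end{proof}

\subsection{Width in the stretched regime}

Theorem \ref{thm:kesten} does not reach the top generations of $\bT_n$. We control these by reading the profile backwards.

\begin{lemma}[Reversing the profile]\label{lem:reverse}
Let $\Pi=(\cZ_k(\bT_n))_{1\le k\le h(\bT_n)}$. For any positive integers $z_1,\dots,z_h$ with sum $N$,
\[
\pr\big(\Pi=(z_1,\dots,z_h)\big)=\frac{z_1}{z_h}\,\pr\big(\Pi=(z_h,\dots,z_1)\big).
\]
\end{lemma}

\begin{proof}
The number of trees with profile $(z_1,\dots,z_h)$ is
\[
\prod_{i=1}^{h-1}\binom{z_i+z_{i+1}-1}{z_{i+1}}=\prod_{i=1}^{h-1}z_i\,\frac{(z_i+z_{i+1}-1)!}{z_i!\,z_{i+1}!}.
\]
Reversal multiplies this number by $z_h/z_1$ and preserves the height.
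\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negwidth}]
Take any sequence of integers $K\ge1/\nu$. Passing to a subsequence, we may assume that $H\alpha(K)\to\lambda\in[0,\infty]$, and that $\nu K$ either diverges or is bounded. We must show that $\pr(w(\bT_n)\le K)\to e^{-\lambda}$.

Suppose first that $\nu K\to\infty$. Fix $\eps\in(0,1/4)$ and let $r=\lfloor(1-\eps)H\rfloor$. By Theorem \ref{thm:kesten} and Proposition \ref{prop:exp},
\[
\pr\Big(\max_{k\le r}\cZ_k(\bT_n)\le K\Big)\longrightarrow e^{-(1-\eps)\lambda}.
\]
This settles the case $\lambda=\infty$, so let $\lambda<\infty$. If a profile of length at most $(1+\eps)H$ exceeds $K$ after position $r$, then its reversal exceeds $K$ within the first $3\eps H$ positions. So for fixed $a\ge1$, Lemma \ref{lem:reverse} gives
\begin{align*}
\pr\Big(\max_{k>r}\cZ_k(\bT_n)>K\Big)&\le\pr\big(h(\bT_n)>(1+\eps)H\big)+\pr\big(\cZ_1(\bT_n)>a\big)+a\,\pr\Big(\max_{k\le3\eps H}\cZ_k(\bT_n)>K\Big)\\
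&\le\frac3a+3a\eps\lambda+o(1).
\end{align*}
The second line uses Theorems \ref{thm:negheight} and \ref{thm:kesten}, the bound $\E\cZ_1(\hat\tau)=1+2\rho\le3$, and Proposition \ref{prop:exp}. Now take $a=\eps^{-1/2}$ and let $\eps\to0$.

Suppose next that $\nu K$ is bounded, so that $\nu$ is bounded too. Since $\beta H\to\infty$, \eqref{eq:alphabounds} gives $\lambda=\infty$. It also lets us choose integers $K'\ge K$ with $\nu K'\to\infty$ so slowly that $H\alpha(K')\to\infty$. By the first case, $\pr(w(\bT_n)\le K)\le\pr(w(\bT_n)\le K')\to0$.
\end{proof}

\section{Local results: condensation at the root}\label{sec:root}

\begin{proof}[Proof of Theorem \ref{thm:root}]
We use the variable $M$ of Section \ref{sec:positive}. Since $4\pi^2n/t_n^3=2\mu$,
\begin{equation}\label{eq:centre}
nf_1^{(M)}=\frac{4n}M\sin^2\frac\pi M=2\mu\Big(\frac{t_n}M\Big)^3\big(1+O(M^{-2})\big).
\end{equation}
By Lemma \ref{lem:M}, this is $(1+o_\pr(1))2\mu$. As $1\ll t_n\ll n^{1/3}$, Theorem \ref{thm:bounded}(3) shows that
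\[
R_n:=\frac{\deg_{\bT_n}(\varnothing)-nf_1^{(M)}}{\sqrt{6\mu}}\tod\cN(0,1)\qquad\text{conditionally on }M .
\]
This gives the law of large numbers. It also gives \eqref{eq:rootclt}, because $M=h(\bT_n)+2$ with high probability.

The left-hand side of \eqref{eq:oldclt} equals $R_n+R_n'$, where $R'_n=(nf_1^{(M)}-2\mu)/\sqrt{6\mu}$ is a function of $M$. Its characteristic function at $s$ is therefore $e^{-s^2/2}\,\E e^{isR_n'}+o(1)$. So \eqref{eq:oldclt} holds if and only if $R'_n\to0$ in probability. By \eqref{eq:centre},
\[
R_n'=-\frac{\sqrt{6\mu}}{t_n}\Big((1+o_\pr(1))(M-t_n)+O_\pr(1/t_n)\Big).
\]
We have $\sqrt\mu\,\sigma_n/t_n=(3t_n)^{-1/2}\to0$ and $\sqrt\mu/t_n\asymp(\mu^5/n^2)^{1/6}$. If $\mu\ll n^{2/5}$, Lemma \ref{lem:M} therefore gives $R_n'\to0$ in probability. If $\mu=\Omega(n^{2/5})$ and $t_n$ stays bounded away from $\Z$, then $\sqrt\mu/t_n$ and $|M-t_n|$ are both bounded away from $0$, so $R_n'$ does not tend to $0$.
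\end{proof}

\appendix
\section{The function \texorpdfstring{$\vartheta$}{theta}}\label{app}

The following facts are classical (see \cite{Siegmund}). We include a proof for convenience.

\begin{lemma}\label{lem:theta}
The function $\vartheta$ in \eqref{eq:alpha} is continuous and increasing on $(0,\infty)$. It tends to $1$ at infinity, and $\vartheta(\eta)\sim\eta$ as $\eta\to0$.
\end{lemma}

\begin{proof}
The terms of the series decrease to $0$ in $\eta$, and the series converges uniformly on $[\eta_0,\infty)$ for each $\eta_0>0$. This gives all the claims but the last. Let $\xi$ be standard normal and let $\mathcal E$ be standard exponential. Since $2\Phi(-\sqrt{u/2})=\pr(2\xi^2>u)$,
\[
\log\frac{1-e^{-\eta}}{\vartheta(\eta)}=\eta\sum_{j\ge1}\varphi(j\eta),\qquad\text{where}\quad\varphi(u)=\frac{\pr(2\xi^2>u)-\pr(\mathcal E>u)}u .
\]
The function $\varphi$ is continuous, is $O(u^{-1/2})$ near $0$, and decays exponentially. So, as $\eta\to0$, these Riemann sums converge to $\int_0^\infty\varphi=\E\log(2\xi^2)-\E\log\mathcal E$. Both expectations equal minus Euler's constant, so the limit is $0$.
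\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMU} L. Addario-Berry, B. Corsini, N. Maitra and M. \"Unel. On exponentially height-penalized random trees. arXiv:2512.17747, 2025.

\bibitem{Bouchot} N. Bouchot. Scaling limits for the random walk penalized by its range in dimension one. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 21, 2024.

\bibitem{dBKR} N. G. de Bruijn, D. E. Knuth and S. O. Rice. The average height of planted plane trees. In \emph{Graph Theory and Computing}, pages 15--22. Academic Press, 1972.

\bibitem{DU} B. Durhuus and M. \"Unel. Trees with exponential height dependent weight. \emph{Probab. Theory Related Fields} 186, 2023. arXiv:2112.06570.

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume II, second edition. Wiley, 1971.

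\bibitem{GL} M. I. Gordin and B. A. Lif\v sic. The central limit theorem for stationary Markov processes. \emph{Dokl. Akad. Nauk SSSR} 239, 1978.

\bibitem{Guttmann} A. J. Guttmann. Analysis of series expansions for non-algebraic singularities. \emph{J. Phys. A} 48, 2015. arXiv:1405.5327.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{Kesten} H. Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22, 1986.

\bibitem{Knight} F. B. Knight. Brownian local times and taboo processes. \emph{Trans. Amer. Math. Soc.} 143, 1969.

\bibitem{Kousha} T. Kousha. Asymptotic behavior and moderate deviation principle for the maximum of a Dyck path. arXiv:1008.0606, 2010.

\bibitem{LLR} M. R. Leadbetter, G. Lindgren and H. Rootz\'en. \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, 1983.

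\bibitem{Siegmund} D. Siegmund. \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer, 1985.

\end{thebibliography}

\end{document}
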